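\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem*{assumption}{Assumption}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\supp}{sp}
\DeclareMathOperator{\ceil}{ceil}
\DeclareMathOperator{\cf}{cf}

\title{Universal wide Aronszajn trees without large cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

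\begin{document}

\begin{abstract}
We prove, relative to $\ZFC$ alone, that there can be a tree of size $\aleph_1$ without uncountable branches which contains a level-preserving isomorphic copy of every such tree. Kivim\"aki obtained such a tree from a weakly compact cardinal, with $2^{\aleph_0}=\aleph_2$, and conjectured that no large cardinal is needed. Our forcing preserves cofinalities, and over a model of $\GCH$ it gives the continuum any prescribed value of cofinality greater than $\omega_1$. No other value is possible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a first-order theory, the continuum hypothesis supplies a universal model of size $\aleph_1$, and the difficulty is to find one when $\CH$ fails. Shelah \cite{Sh80} did this for linear orders, and Mekler \cite{Me} for a range of amalgamation classes. For trees without uncountable branches $\CH$ has the opposite effect: it rules out a universal object. We determine which values of the continuum allow one.

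\begin{de}
A tree of cardinality $\aleph_1$ in which all chains are countable is called a \textbf{wide Aronszajn tree}. A map between trees is a \textbf{weak embedding} if it preserves the strict order, and a \textbf{strong embedding} if it preserves heights and is an order isomorphism onto its range. A wide Aronszajn tree is \textbf{universal} if every wide Aronszajn tree strongly embeds into it.
\end{de}

There is no universal wide Aronszajn tree under $\CH$, by Kurepa \cite{Ku}. There is none under $\mathsf{MA}_{\aleph_1}$ either, by a theorem of D\v zamonja and Shelah \cite{DS} that extends work of Todor\v cevi\'c \cite{To}. Both results hold even for weak embeddings. In the positive direction, Ben-Neria, Kivim\"aki, Magidor and V\"a\"an\"anen \cite{BKMV} collapsed a weakly compact cardinal to obtain a universal tree at the successor of a regular uncountable cardinal. Kivim\"aki \cite{Ki} then obtained one at $\aleph_1$. Her model also comes from a weakly compact cardinal, and it satisfies $2^{\aleph_0}=\aleph_2$. She conjectured that the large cardinal can be eliminated, and suggested using the principle $\Diamond^{\#}$ in $L$.

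By a different route, we remove both the large cardinal and the restriction on the continuum.

\begin{mainthm}
Assume $\CH$, and let $\lambda$ be an infinite cardinal with $\lambda^{\aleph_1}=\lambda$. In some cofinality-preserving forcing extension, $2^{\aleph_0}=2^{\aleph_1}=\lambda$ and there is a universal wide Aronszajn tree.
\end{mainthm}

Under $\GCH$ this covers every $\lambda$ of cofinality greater than $\omega_1$. Proposition \ref{prop:cof} excludes all other values.

We follow the plan of \cite{BKMV,Ki}: build a tree whose limit nodes sit on generic branches, and then add embeddings into it using side conditions. Exit nodes and widths come from those papers. So does the essential idea that the branch below the image of an exit node should be generic over a model that decides the branch below the node itself. In \cite{Ki}, weak compactness serves to keep the tree Aronszajn. We replace it by an induction over the finitely many exit nodes of a condition (Lemma \ref{lem:succ}), which resembles arguments about separated tuples in \cite{ARS}. To go beyond $\aleph_2$, we let each coordinate depend on only $\aleph_1$ earlier ones, and prove the preservation of $\omega_1$ by an induction along $\omega_1$ (Lemma \ref{lem:lift}).

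Several other ingredients have precedents. Lemma \ref{lem:lift} is in the spirit of Shelah's oracle method \cite[Chapter IV]{PIF}, and iterations with restricted memory appear in \cite{Sh00}. Our colours play the part of the almost disjoint sets in constructions such as \cite{Me}. Our fences are modelled on Baumgartner's finite conditions for adding a club \cite{Ba}. Side conditions acting on countably many coordinates, and the idea of Lemma \ref{lem:avoid}, are adapted from work of Asper\'o and Mota \cite{AM,As}. The proof of the Main Theorem uses only standard facts about forcing, for which see \cite{Je}. We write $q\le p$ when $q$ is the stronger condition.

\subsection{Wide Aronszajn trees}

Trees without uncountable branches serve as clocks in transfinite Ehrenfeucht--Fra\"iss\'e games, and a universal wide Aronszajn tree dominates every clock of size $\aleph_1$. See \cite{Va,Ki} for this background.

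Tree orders are written $\unlhd$ and $\lhd$, and ``above'' and ``below'', applied to nodes, refer to them. A branch is a downward closed chain. We write $b_s$ for the set of strict predecessors of $s$, and $s\rest\xi$ for the node of height $\xi$ in $b_s\cup\{s\}$. A tree is \textbf{normal} if it has a unique root and its nodes of limit height are determined by their predecessors. In a normal tree meets exist, and we put $\Delta(s,s')=\hgt(s\wedge s')$. Since $\Delta(s,s)=\hgt(s)$, a map that preserves $\Delta$ is a strong embedding.

A \textbf{standard tree} is a normal wide Aronszajn tree on the set $\omega_1$ in which $s\lhd s'$ implies $s<s'$. Every normal wide Aronszajn tree is isomorphic to a standard one: write it as a continuous union of countable downward closed sets, and enumerate each difference in order of height. In a standard tree, the \textbf{width} of a node $s$ of limit height is $\wid(s)=\sup b_s$. Thus $\hgt(s)\le\wid(s)\le s$. If $0<\alpha\le s$, the \textbf{exit node of $s$ from $\alpha$} is the lowest $s'\unlhd s$ with $s'\ge\alpha$.

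\begin{lem}\label{lem:normal}
If every standard tree strongly embeds into a wide Aronszajn tree $T$, then the tree $T^-$ of its nodes of successor height is universal.
\end{lem}

\begin{proof}
Given a wide Aronszajn tree $S$, order $R=\{b_s,\,b_s\cup\{s\}:s\in S\}$ by inclusion. Then $R$ is a normal wide Aronszajn tree and $S\cong R^-$. A strong embedding of $R$ into $T$ restricts to one of $R^-$ into $T^-$.
\end{proof}

\begin{prop}\label{prop:cof}
If there is a universal wide Aronszajn tree, then $\cf(2^{\aleph_0})>\omega_1$.
\end{prop}

\begin{proof}
Let $T$ be universal. Then $2^{\aleph_0}>\aleph_1$ by Kurepa's theorem. For a strong embedding $e:2^{<\omega}\to T$, let $X_e$ be the set of $z\in2^\omega$ such that $\{e(z\rest n):n<\omega\}$ has an upper bound. Distinct reals need distinct bounds, so $|X_e|\le\aleph_1$. If $\cf(2^{\aleph_0})=\omega_1$, divide the maps $e$ into families $\mathcal F_i$, $i<\omega_1$, each of size less than $2^{\aleph_0}$. Choose distinct reals $z_i\notin\bigcup_{e\in\mathcal F_i}X_e$. Then the tree $2^{<\omega}\cup\{z_i:i<\omega_1\}$ does not strongly embed into $T$.
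\end{proof}

\subsection{Preliminaries}

We first prepare the ground model. The set $a(\gamma)$ below will consist of the coordinates on which coordinate $\gamma$ depends.

\begin{lem}\label{lem:memory}
Assume $\CH$ and $\lambda^{\aleph_1}=\lambda$. In a cofinality-preserving extension satisfying the same assumptions, there are countable sets $a(\gamma,\rho)\subseteq\gamma$ and functions $g_\rho:\lambda\to\omega$, for $\gamma<\lambda$ and $\rho<\omega_1$, with the following properties. Here $a(\gamma)=\bigcup_\rho a(\gamma,\rho)$.
\begin{enumerate}
\item The sets $a(\gamma,\rho)$ increase continuously with $\rho$, and $\varepsilon\in a(\gamma,\rho)$ implies $a(\varepsilon,\rho)\subseteq a(\gamma,\rho)$.
\item Every subset of $\lambda$ of size at most $\aleph_1$ is included in $a(\gamma)$ for $\lambda$ many $\gamma$.
\item For each $\gamma$, the function $g_\rho$ is injective on $a(\gamma,\rho)$ for all large enough $\rho$.
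\end{enumerate}
\end{lem}

\begin{proof}
Since $\cf(\lambda)>\omega_1$, we can choose $e_\gamma:\omega_1\to\gamma$ for $0<\gamma<\lambda$ so that every function $\omega_1\to\lambda$ occurs $\lambda$ times. Put $a(0,\rho)=\emptyset$ and
\[
a(\gamma,\rho)=\bigcup_{i<\rho}\big(\{e_\gamma(i)\}\cup a(e_\gamma(i),\rho)\big).
\]
This gives (1) and (2). Now force with triples $(u,\nu,h)$, where $u\subseteq\lambda$ is countable, $\nu<\omega_1$ and $h:u\times\nu\to\omega$. Let $(u',\nu',h')\le(u,\nu,h)$ if $u'\supseteq u$, $\nu'\ge\nu$, $h'\supseteq h$, and for all $\gamma\in u$ and $\rho\in[\nu,\nu')$ the function $h'(\cdot,\rho)$ is defined and injective on $a(\gamma,\rho)$.

This poset is $\sigma$-closed and has size $\lambda$. Two conditions with the same $\nu$ are compatible if their functions agree on the common domain, so $\CH$ gives the $\aleph_2$-cc. We can enlarge $u$ freely while keeping $\nu$ fixed. We can also increase $\nu$ to any $\nu'$, by adding $\bigcup_{\gamma\in u}a(\gamma,\nu')$ to $u$ and using injections at the new levels. The generic function therefore gives (3). Item (2) persists by the chain condition.
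\end{proof}

\begin{assumption}
From now on $V$ is the model given by Lemma \ref{lem:memory}, and $\theta$ is a sufficiently large regular cardinal. Let $\CC$ be the finite support poset adding Cohen reals $c=\langle c_\rho:\rho<\omega_1\rangle$. Put $W=V[c]$ and $W_\rho=V[c\rest\rho]$.
\end{assumption}

Suppose $N\in V$ is a countable elementary submodel of $H_\theta^V$ containing the objects of Lemma \ref{lem:memory}. Let $\alpha=N\cap\omega_1$.

\begin{obs}\label{obs:cohen}
We have $N[c]\prec H_\theta^W$ and $N[c]\cap V=N$. A statement about $H_\theta^W$ whose parameters have names in $N$ is decided by a finite part of $c\rest\alpha$. In particular, if $A\in N[c]$ and $A\subseteq V$, then $A\cap N\in W_\alpha$.
\end{obs}

This holds because every antichain of $\CC$ that belongs to $N$ is included in $N$.

\begin{obs}\label{obs:Z}
For $\rho\ge\alpha$ let $Z^N_\rho=\bigcup_{\varepsilon\in N\cap\lambda}a(\varepsilon,\rho)$. These sets increase with $\rho$ and include $N\cap\lambda$. If $\gamma\in Z^N_\rho$ then $a(\gamma,\rho)\subseteq Z^N_\rho$. The function $g_\rho$ is injective on $Z_\rho^N$.
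\end{obs}

Indeed, by elementarity any two elements of $N\cap\lambda$ lie in $a(\varepsilon,\alpha)$ for some $\varepsilon\in N$, and the bound in Lemma \ref{lem:memory}(3) for this $\varepsilon$ is less than $\alpha$.

\section{The poset}

We construct a tree $T\in W$, and then a poset in $W$ that embeds every standard tree into $T$.

\subsection{Adding a tree with generic branches}

The following is a variant of the tree in \cite[Section 2.1]{Ki}.

\begin{prop}\label{prop:tree}
In $W$ there is a normal wide Aronszajn tree $T$ with a \textbf{rank} function $\rk:T\to\omega_1$ and a set of distinguished nodes, called \textbf{caps}. Each cap $t$ has a \textbf{width} $\wid(t)<\omega_1$ and a \textbf{colour} in $\omega$. Writing $T_\rho=\{t:\rk(t)<\rho\}$, the following hold.
\begin{enumerate}
\item[(T1)] The set of nodes, the set of caps, and the height, rank, width and colour functions belong to $V$. The root has rank $0$, ranks weakly increase along branches, and $\hgt(t)\le\rk(t)$. Each $T_\rho$ is countable, and its order belongs to $W_\rho$.
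\item[(T2)] Every $v\in T_\rho$ has infinitely many immediate successors of rank $\rho$, each of which is $\unlhd$ a node of height and rank $\rho$.
\item[(T3)] If $t$ is a cap, then $\hgt(t)$ and $\wid(t)$ are limit ordinals, $\hgt(t)\le\wid(t)\le\rk(t)$, and $b_t$ is a branch through
\[
T(t)=\{v\in T_{\wid(t)}:\hgt(v)<\hgt(t)\}
\]
whose ranks are cofinal in $\wid(t)$. The branches below the caps $t$ of rank $\rho$ are $W_\rho$-generic for the finite support product of the posets $T(t)$, in which higher nodes are stronger.
\item[(T4)] Let $\eta\le\nu$ be limit ordinals, $\nu\le\rho<\omega_1$ and $n<\omega$. Above every $v\in T_\nu$ of height less than $\eta$ there is a cap of height $\eta$, width $\nu$, rank $\rho$ and colour $n$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with the root. At stage $\rho>0$ we add the nodes of rank $\rho$, which are of two kinds. First, above each $v\in T_\rho$ attach $\aleph_0$ disjoint new chains, occupying the heights in $(\hgt(v),\rho]$. As a result, for limit $\nu\le\rho$, each node of $T_\nu$ has incomparable extensions in $T_\nu$ of arbitrarily large height and rank less than $\nu$.

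Second, for all limit $\eta\le\nu\le\rho$ and all $n<\omega$, introduce $\aleph_0$ caps of height $\eta$, width $\nu$ and colour $n$. The product in (T3) is a countable poset in $W_\rho$. Using enumerations fixed in $V$, read $c_\rho$ as a list of its conditions, and keep each entry that extends the last one kept. This generates a $W_\rho$-generic filter, and we put the caps on top of the resulting branches.

Each node can be identified with the index under which it was introduced, and the recursion is absolute. This gives (T1) and (T2), while (T3) and (T4) follow from genericity. A limit node in an attached chain has predecessors in the same chain. The branch below a cap differs from those below older nodes and other caps. Hence $T$ is normal.

Suppose $b$ is an uncountable branch. Take $N$ as in Observation \ref{obs:cohen} with $b,T,\rk\in N[c]$, and let $t\in b$ have height $\alpha=N\cap\omega_1$. Then $b_t=b\cap N$ is a subset of $T_\alpha$ and belongs to $W_\alpha$. Since $\rk(t)\ge\alpha$, the node $t$ is not in an attached chain. So it is a cap, contradicting (T3).
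\end{proof}

If $0<\alpha\le\rk(t)$, the \textbf{exit node of $t$ from $\alpha$} is the lowest $t'\unlhd t$ outside $T_\alpha$.

\subsection{Adding embeddings}

Conditions are sets of atoms. Each atom carries a countable ordinal, called its date.

\begin{de}\label{de:atom}
There are two kinds of \textbf{atoms} at a coordinate $\gamma<\lambda$.
\begin{enumerate}
\item A \textbf{link} is a triple $(s,t,\rho)$ with $s<\rho<\omega_1$, where either $t\in T_\rho$, or $t$ is a cap of rank $\rho$ and colour $g_\rho(\gamma)$. It \textbf{starts} at $s$, it \textbf{links $s$ to $t$}, and its \textbf{date} is $\rho$.
\item A \textbf{fence} is a pair $(\mu,\nu)$ with $0<\mu\le\nu<\omega_1$. Its \textbf{base} is $\mu$ and its \textbf{date} is $\nu$. A fence $(\alpha,\alpha)$ is called a \textbf{wall} and is identified with $\alpha$.
\end{enumerate}
\end{de}

A link gives one value of an embedding. A fence $(\mu,\nu)$ promises that the nodes less than $\mu$ are sent into $T_\nu$. Walls are the side conditions.

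Each coordinate $\gamma$ will be assigned a club $C_\gamma\subseteq\omega_1$ in $V$. Let $C'_\gamma$ be the set of its limit points, and $C''_\gamma$ the set of limit points of $C'_\gamma$.

\begin{de}\label{de:correct}
A finite set $x$ of atoms at $\gamma$ is \textbf{correct} for a standard tree $S$ if the following hold.
\begin{enumerate}
\item[(C0)] Links have dates in $C_\gamma$, walls in $C''_\gamma$, and all other fences in $C'_\gamma\setminus C''_\gamma$.
\item[(C1)] If $x$ links $s$ to $t$ and $s'$ to $t'$, then $\Delta(s,s')=\Delta(t,t')$. The two links may coincide.
\item[(C2)] If $(\mu,\nu),(\mu',\nu')\in x$ and $\mu\le\mu'$, then $\nu\le\nu'$.
\item[(C3)] If $x$ links $s$ to $t$, $(\mu,\nu)\in x$ and $s\rest\xi<\mu$, then $\rk(t\rest\xi)<\nu$.
\item[(C4)] If $(s,t,\rho)\in x$ and $\alpha\le\rho$ is a wall of $x$, then $s\ge\alpha$, $\rk(t)\ge\alpha$, and the exit nodes $s',t'$ of $s,t$ from $\alpha$ have the same height. If this height is a limit, then $t'$ is a cap, and $x$ contains the link $(s',t',\rk(t'))$ and the fence $(\wid(s'),\wid(t'))$.
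\end{enumerate}
We call $(s',t')$ in (C4) the \textbf{exit pair} of the link from $\alpha$.
\end{de}

The following is immediate from (C0), (C2) and (C4), and will be used throughout.

\begin{obs}\label{obs:wall}
Let $\alpha$ be a wall of a correct set. No other atom of the set has date $\alpha$. A link from $s$ to $t$ is dated before $\alpha$ iff $s<\alpha$, iff $\rk(t)<\alpha$. A fence is dated before $\alpha$ iff its base is less than $\alpha$.
\end{obs}

\begin{de}\label{de:pre}
A \textbf{precondition} is a set $p\in V$ of pairs consisting of a coordinate $\gamma<\lambda$ and an atom at $\gamma$, subject to the following requirements. We write $p(\gamma)$ for the set of its atoms at $\gamma$.
\begin{enumerate}
\item Each $p(\gamma)$ is finite, and only finitely many dates occur in $p$.
\item The set $\supp(p)$ of coordinates carrying an atom other than a wall is finite.
\item For each $\beta$, the function $g_\beta$ is finite-to-one on the set of coordinates carrying the wall $\beta$.
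\end{enumerate}
\end{de}

Preconditions are countable and are closed under finite unions. We write $p\rest u$ for the part of $p$ with coordinates in $u$, and $p|\rho$ for the part dated before $\rho$. The notation $x|\rho$ is used in the same way for sets of atoms. Let $[u,\alpha]$ consist of the wall $\alpha$ at every coordinate in $u$, and put
\[
B(\gamma,\rho)=[a(\gamma,\rho),\rho].
\]
A set $a\subseteq\lambda$ in $V$ is \textbf{closed} if $a(\gamma)\subseteq a$ for all $\gamma\in a$. The ordinals $\delta\le\lambda$ and the sets $a(\gamma)$ are closed. We will define a poset $\PP_a\in W$ for each closed $a$.

For bookkeeping, call $\tau\in V$ a \textbf{code} if it is a set of at most $\aleph_1$ triples $(d,p,z)$, where $d\in\CC$, $p$ is a precondition and $z\in\omega_1\times\omega_1$. We read $\tau$ as a name for the set of those $z$ for which some such $d$ and $p$ belong to the respective generic filters. There are $\lambda$ codes. By Lemma \ref{lem:memory}(2), we can list them in $V$ as $\langle\tau_\gamma:\gamma<\lambda\rangle$, with repetitions, so that $\tau_\gamma$ mentions only coordinates in $a(\gamma)$.

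The following recursion is carried out in $V$, using $\CC$-names for the objects of $W$. Suppose $\PP_\gamma$ has been defined. If $\CC*\dot\PP_\gamma$ forces that $\tau_\gamma$ is a standard tree, let $\dot S_\gamma$ be the $\PP_{a(\gamma)}$-name given by $\tau_\gamma$. Otherwise let $\dot S_\gamma$ name a fixed standard tree of height $2$.

Next choose in $V$ a continuous increasing chain $\langle N^\gamma_i:i<\omega_1\rangle$ of countable elementary submodels of $H^V_\theta$, with $\langle N_j^\gamma:j\le i\rangle\in N^\gamma_{i+1}$. We require that $N^\gamma_0$ contain $\gamma$, the objects fixed so far, and the construction up to this point. Put
\[
C_\gamma=\{\rho<\omega_1:N^\gamma_\rho\cap\omega_1=\rho\}.
\]
For $\rho\in C_\gamma$ we have $a(\gamma)\cap N^\gamma_\rho=a(\gamma,\rho)$. We say that a precondition $r$ \textbf{forces} a statement about $\dot S_\gamma$ if every condition of $\PP_{a(\gamma)}$ that includes $r$ does.

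\begin{de}\label{de:poset}
Let $a$ be closed. A precondition $p$ with coordinates in $a$ is a \textbf{condition} of $\PP_a$ if, for every $\gamma$ and every date $\rho$ occurring in $p(\gamma)$:
\begin{enumerate}
\item $\rho\in C_\gamma$ and $B(\gamma,\rho)\subseteq p$;
\item some $r\in N^\gamma_\rho$ with $r\subseteq p\rest a(\gamma)$ forces that $p(\gamma)|(\rho+1)$ is correct for $\dot S_\gamma$.
\end{enumerate}
Such an $r$ is a \textbf{certificate} of $p$ at $(\gamma,\rho)$. The order is reverse inclusion.
\end{de}

A certificate at $(\gamma,\rho)$ has its coordinates in $a(\gamma,\rho)$ and its dates before $\rho$.

A countable $N\prec H_\theta^V$ in $V$ is \textbf{suitable for $a$} if it contains $a$, the objects fixed before the recursion, and the construction at the coordinates in $a$. For instance, $N^\gamma_\rho$ is suitable for $a(\gamma)$. Let $\PP_a^N$ be the set of conditions in $\PP_a$ with coordinates in $N$ and dates before $N\cap\omega_1$. It includes $\PP_a\cap N$, but may be larger, since a wall can occupy an infinite set of coordinates that does not belong to $N$.

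\begin{lem}\label{lem:glue}\
\begin{enumerate}
\item If $p$ is a condition, so is $p|\rho$. So is $p\rest u$, provided that $u\in V$ and $a(\gamma,\rho)\subseteq u$ whenever $\gamma\in u$ and $\rho$ is a date in $p(\gamma)$.
\item A finite union of conditions is a condition if, at each coordinate, it agrees with one of them, or is obtained from one of them by adding walls later than all its dates at that coordinate, or consists of walls only.
\item Let $a\subseteq a'$ be closed. If $p\in\PP_{a'}$ and $q\le p\rest a$ in $\PP_a$, then $p\cup q$ is a condition. Hence $\PP_a$ is a complete subposet of $\PP_{a'}$.
\item Let $N$ be suitable for $a$, and $\alpha=N\cap\omega_1$. Then $w\cup[a\cap N,\alpha]$ is a condition for every $w\in\PP_a^N$.
\end{enumerate}
\end{lem}

\begin{proof}
The restrictions in (1) retain the required walls and certificates. For (2), the requirements at a coordinate persist when atoms are added at other coordinates. Adding a wall from $C''_\gamma$ later than all the dates of a correct set leaves it correct, so the last certificate also serves for the new date. A set of walls from $C''_\gamma$ has the empty certificate. Item (3) follows from (1) and (2).

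For (4), if $\gamma\in a\cap N$, then $\alpha\in C_\gamma''$ and $a(\gamma,\alpha)\subseteq a\cap N$. Also $g_\alpha$ is injective on $a\cap N$, by Observation \ref{obs:Z}. Thus $[a\cap N,\alpha]$ is a condition, and (2) applies.
\end{proof}

The purpose of certificates is to make the part of the poset dated before $\rho$ independent of the caps of rank $\rho$. A \textbf{$\rho$-statement} about a standard tree is a first-order statement about $(\omega_1,<,\unlhd,\hgt)$ with parameters less than $\rho$.

\begin{lem}[Locality]\label{lem:local}
Let $\rho<\omega_1$.
\begin{enumerate}
\item The model $W_\rho$ contains the set of all $(\gamma,\nu,r,\varphi)$ such that $\nu\in C_\gamma$, $\nu\le\rho$, and $r\in N^\gamma_\nu$ forces the $\nu$-statement $\varphi$ about $\dot S_\gamma$.
\item For $\nu\le\rho$, the requirements of Definition \ref{de:poset} at $(\gamma,\nu)$ are uniformly and absolutely definable from this set, parameters in $V$, the tree $T_\nu$, and the branches below the caps of rank $\nu$ and colour $g_\nu(\gamma)$.
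\item The set of conditions dated before $\rho$ belongs to $W_\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
The recursion was carried out in $V$. By Observation \ref{obs:cohen}, applied to $N^\gamma_\nu$, a quadruple belongs to the set in (1) iff some finite part of $c\rest\rho$ forces this over $V$.

For (2), let $x$ have dates at most $\nu$. Once we know the branches below the nodes of $T$ mentioned in $x$, the correctness of $x$ is a $\nu$-statement. Indeed, a link of $x$ starts at some $s$ with $\hgt(s)\le s<\nu$, so any clause needing $\nu$ itself as a parameter is trivially true or false. By Definition \ref{de:atom}, the nodes mentioned lie in $T_\nu$ or are caps of rank $\nu$ and colour $g_\nu(\gamma)$. Item (3) follows from (1), (2) and (T1).
\end{proof}

Given a generic filter $G$ on $\PP_{a(\gamma)}$ or on $\PP_\gamma$, put
\[
K_\gamma=\{\rho\in C_\gamma:B(\gamma,\rho)\in G\}.
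\]
Let $\QQ_\gamma$ consist of the sets of atoms at $\gamma$ that are correct for $S_\gamma$ and have their dates in $K_\gamma$, ordered by reverse inclusion. This will turn out to be the $\gamma$th iterand.

\section{Properties of the poset}

We show that $\PP_\lambda$ adds the intended embeddings and preserves cofinalities.

Informally, the argument for $\omega_1$ runs as follows. We want to extend a condition $q$ so that it includes a member of a given dense set from a countable model. Remove the atoms with the last date $\rho$, and extend the remainder by induction. A removed link from $s$ to a cap $t$ can be put back only if $b_t$ follows the values that have meanwhile been assigned below $s$. These values can be worked out in $W_\rho$, and they can be made to continue any given initial segment of $b_t$. Since $b_t$ is generic over $W_\rho$, one of the attempts succeeds. The colours ensure that two coordinates never make demands on the same cap.

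\subsection{Node density}

In this subsection we fix a coordinate $\gamma$, which we drop from the notation, and a standard tree $S$. Call $K\subseteq C$ \textbf{rich} if $K$ is unbounded in $\omega_1$ and in every $\nu\in K\cap C'$, and $K\cap(C'\setminus C'')$ is unbounded in every $\alpha\in K\cap C''$. Fix a rich set $K$, and let $\QQ$ be the poset of correct sets with dates in $K$.

Given $x\in\QQ$, let $\ceil(s)$ be the least date of a fence of $x$ with base greater than $s$, or $\omega_1$ if there is none. Then $s<\ceil(s)$, the set $K$ is unbounded in $\ceil(s)$, and no wall of $x$ lies strictly between $s$ and $\ceil(s)$. Clause (C3) says that $\rk(t\rest\xi)<\ceil(s\rest\xi)$ for all $\xi$.

\begin{lem}\label{lem:restr}\
\begin{enumerate}
\item If $x$ is correct, so is $x|\rho$.
\item If $x\subseteq y$ are correct and $\beta$ is a wall of $x$, then $x\cup(y|\beta)$ is correct.
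\item If $x\in\QQ$ links $s$ to $t$ and $\xi\le\hgt(s)$, then $x$ can be extended in $\QQ$ by a single link from $s\rest\xi$ to $t\rest\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) and (2) we need only check that the atoms required by (C4) for a limit exit pair $(s',t')$ are present. Their dates are at most $\rk(t')$, which is at most the date of the original link. This proves (1), and also (2) when $\rk(t')<\beta$. If $\rk(t')\ge\beta$, the original link is in $x$. The wall concerned is then either in $x$ or less than $\beta$, and in the latter case $(s',t')$ is also the exit pair from $\beta$. So the required atoms are in $x$.

For (3), choose a date in $K$ greater than $s\rest\xi$ and $\rk(t\rest\xi)$, and less than $\ceil(s\rest\xi)$. The walls up to that date are at most $s\rest\xi$, so the new link has the same exit pairs from them as the old one.
\end{proof}

\begin{lem}[Node Density]\label{lem:dens}
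For $x\in\QQ$ and $s\in S$ there is $y\le x$ with a link starting at $s$. Moreover, $y$ has no new walls, its new links start at nodes $\unlhd s$, and its new fences have bases at most $s$. If $x$ has a link starting at some $s'\unlhd s$ and no wall in $(s',s]$, then no fence is added. If no link of $x$ starts at or above $s$, there are infinitely many choices for the image of $s$.
\end{lem}

\begin{proof}
If $x$ has no links, link the roots, with a date in $K\cap\ceil(0)$. Let $s_0$ be the highest meet of $s$ with the start of a link. By Lemma \ref{lem:restr}(3), we may assume that $x$ links $s_0$ to some $t_0$. Suppose $s_0\ne s$. Let $\mu$ be the least base greater than $s_0$, or $\omega_1$ if there is none, and let $\nu=\ceil(s_0)$. By (C2), $(\mu,\nu)\in x$ unless $\mu=\nu=\omega_1$.

It suffices to treat the case $b_s\subseteq\mu$. In general, we first add the exit node of $s$ from $\mu$ and then repeat. This terminates, because new bases never exceed the node just added.

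So assume $b_s\subseteq\mu$. The image $t$ of $s$ will pass through an immediate successor of $t_0$ that is not $\unlhd$ any node mentioned in $x$. This ensures (C1), and by (T2) it leaves infinitely many choices.

\smallskip
\noindent\textbf{Case 1: there is no wall in $(s_0,s]$.} Then $\hgt(s)<\nu$. This is clear if $s<\mu$. Otherwise $\mu$ is not a wall, and $\hgt(s)\le\mu<\nu$. By (T2), choose $t\in T_\nu$ of height $\hgt(s)$. Choose $\rho\in K$ with $s,\rk(t)<\rho<\ceil(s)$, and add $(s,t,\rho)$. Clause (C3) holds by these choices. Every wall up to $\rho$ is at most $s_0$, so (C4) is inherited from the link at $s_0$.

\smallskip
\noindent\textbf{Case 2: there is a wall in $(s_0,s]$.} Let $\alpha$ be the least one. Then $\mu\le\nu\le\alpha$, and $s$ is its own exit node from every wall in $(s_0,s]$. Fix $\rho\in K$ with $s<\rho<\ceil(s)$.

If $s$ has successor height, we may assume by Case 1 that $s_0$ is its immediate predecessor. Let $t$ be an immediate successor of $t_0$ whose rank is the ordinal $s$, and add $(s,t,\rho)$.

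If $s$ has limit height, put $\mu'=\wid(s)$, so that $s_0<\mu'\le\mu$. We first provide a fence $(\mu',\nu')$ with $\nu'\le\nu$. If $\mu'=\mu$, it is already present. If $\mu'<\mu$ and $\nu<\alpha$, then $\nu\in C'\setminus C''$, and we may add $(\mu',\nu)$.

In the remaining case, $\mu'<\mu=\nu=\alpha$. We claim that for each link of $x$, say from $s_1$ to $t_1$, the set $\{\rk(t_1\rest\xi):s_1\rest\xi<\mu'\}$ is bounded in $\alpha$. This follows from (C3) if $s_1<\alpha$, or if some predecessor of $s_1$ lies in $[\mu',\alpha)$, or if the exit pair $(s',t')$ of the link from $\alpha$ has successor height. Otherwise $\wid(s')\le\mu'<\alpha$, so $\wid(t')<\alpha$ by (C4) and Observation \ref{obs:wall}, and $\wid(t')$ is a bound. By richness, choose $\nu'<\alpha$ in $K\cap(C'\setminus C'')$ greater than these bounds, than $\mu'$, and than the dates of $x|\alpha$. Adding $(\mu',\nu')$ preserves correctness.

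Now $t_0\in T_{\nu'}$ and $\hgt(s)\le\nu'<\rho$. By (T4), choose $t$ to be a cap of height $\hgt(s)$, width $\nu'$, rank $\rho$ and colour $g_\rho(\gamma)$, and add $(s,t,\rho)$.

For either kind of height, (C3) holds by construction. The exit pair of the new link from each wall in $(s_0,s]$ is $(s,t)$, and the exit pairs from smaller walls are those of the link at $s_0$. Thus (C4) holds.
\end{proof}

\begin{de}
Let $s$ have limit height. A node $s^*\lhd s$ \textbf{screens $s$ in $y$} if:
\begin{enumerate}
\item some link of $y$ starts at $s^*$;
\item every link of $y$ starting strictly above $s^*$ starts at or above $s$;
\item no fence of $y$ has its base in the open interval $(s^*,\wid(s))$.
\end{enumerate}
\end{de}

\begin{lem}\label{lem:screen}
Let $\beta$ be a wall of $y\in\QQ$, and let $A$ be a finite set of exit nodes from $\beta$, all of limit height. Then $y$ can be extended, by atoms dated before $\beta$, so that every member of $A$ is screened.
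\end{lem}

\begin{proof}
For each $s\in A$, use Lemma \ref{lem:dens} to link a node $s'\lhd s$ that is greater than every wall less than $\wid(s)$. When this has been done for all $s\in A$, choose nodes $s^*$ with $s'\lhd s^*\lhd s$ as follows. The ordinal $s^*$ should exceed every base less than $\wid(s)$. The node $s^*$ should lie strictly above the meets of $s$ with the other members of $A$, and with those starts of links that are not at or above $s$.

Link the nodes $s^*$ by Lemma \ref{lem:dens}. No fence is added in this second round, so $s^*$ screens $s$. All new atoms are dated before $\beta$, by Observation \ref{obs:wall}.
\end{proof}

\begin{lem}[Amalgamation]\label{lem:amal}
Let $x$ and $y$ be correct, and let $\beta$ be a wall of $x$. Suppose that $x|\beta\subseteq y$ and that $y\setminus x$ is dated before $\beta$. Suppose also that the exit pair $(s,t)$ from $\beta$ of each link in $x\setminus y$ satisfies one of the following:
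\begin{enumerate}
\item[(i)] $y$ links $s$ to $t$;
\item[(ii)] the height is a successor, and $y$ links the immediate predecessor of $s$ to that of $t$;
\item[(iii)] the height is a limit, and $y$ links a node screening $s$ in $y$ to a node of $b_t$.
\end{enumerate}
Then $x\cup y$ is correct.
\end{lem}

\begin{proof}
Fences in $x\setminus y$ have base at least $\beta$, so they impose nothing on $y\setminus x$. It remains to compare $y\setminus x$ with a link in $x\setminus y$, say from $s_1$ to $t_1$. Let $(s,t)$ be its exit pair from $\beta$, and let the link supplied by (i), (ii) or (iii) go from $s^*$ to $t^*$. Thus $s^*\unlhd s_1$ and $t^*\unlhd t_1$.

Suppose $y\setminus x$ links $s'$ to $t'$. Then $s'$ is not at or above $s$, and $t'$ is not at or above $t$. In case (iii), moreover, $s'$ is not strictly above $s^*$, and so $t'$ is not strictly above $t^*$. In every case,
\[
\Delta(s',s_1)=\Delta(s',s^*)=\Delta(t',t^*)=\Delta(t',t_1).
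\]

Now let $(\mu,\nu)\in y\setminus x$, so $\nu<\beta$. If $\mu\le s^*$, then (C3) and (C4) for this fence are inherited from the link at $s^*$. This covers case (i). Suppose $\mu>s^*$. In case (ii), we have $b_s\subseteq\mu$, and $b_t\subseteq T_\nu$ by (C3) in $y$. In case (iii), screening gives $\wid(s)\le\mu<\beta$. The fence $(\wid(s),\wid(t))$ therefore belongs to $x|\beta\subseteq y$, and (C2) gives $\wid(t)\le\nu$. So again $b_s\subseteq\mu$ and $b_t\subseteq T_\nu$. This proves (C3). If the fence is a wall, the exit pair from it is $(s,t)$, and any atoms required by (C4) are in $x$.
\end{proof}

\subsection{Generic conditions}

The first two lemmas deal with walls that occupy infinitely many coordinates.

\begin{lem}\label{lem:avoid}
Work in an $\omega_1$-preserving extension of $V$. Let $M\prec H_\theta$ be countable and contain $\langle g_\rho:\rho<\omega_1\rangle$. Let $p$ be a precondition, and let $u$ be the set of coordinates at which $p$ has a wall less than $M\cap\omega_1$. If $\mathcal X\in M$ is a family of finite subsets of $\lambda$ with a member disjoint from $M$, then some member of $\mathcal X\cap M$ is disjoint from $u$.
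\end{lem}

\begin{proof}
Assume $\emptyset\notin\mathcal X$. By elementarity, every countable set is disjoint from some member of $\mathcal X$. So $\mathcal X$ has an uncountable pairwise disjoint subfamily. Let $I\in M$ be the finite set of dates of $p$ less than $M\cap\omega_1$. There is a countably infinite pairwise disjoint subfamily, belonging to $M$, on which the map
\[
X\mapsto\{(\beta,g_\beta(\gamma)):\beta\in I,\ \gamma\in X\}
\]
is constant. By Definition \ref{de:pre}(3), only finitely many of its members meet $u$.
\end{proof}

\begin{lem}\label{lem:box}
Let $N$ be suitable for $a$, and let $D\in N[c]$ be dense and open in $\PP_a$. For every $w\in\PP_a^N$ there is $r\in D\cap N$ such that $w\cup r$ is a condition.
\end{lem}

\begin{proof}
Take $q\le w$ in $D$, and let $J=\supp(q)\cap N$. Then $\supp(w)\subseteq J$, and the finite set $w\rest J$ belongs to $N$. Apply Lemma \ref{lem:avoid} to $N[c]$, $w$ and
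\[
\{\supp(r)\setminus J:r\in D,\ w\rest J\subseteq r\}.
\]
We obtain $r\in D\cap N$ that includes $w\rest J$, and such that $w$ is empty on $\supp(r)\setminus J$. Now use Lemma \ref{lem:glue}(2).
\end{proof}

\begin{de}
Let $N$ and $\alpha$ be as in Observation \ref{obs:Z}. A wall $\beta$ at $\gamma$ is a \textbf{guard} if $\beta\ge\alpha$ and $\gamma\in Z^N_\beta$. An atom at $\gamma$ is \textbf{guarded by $q$} if it is dated before some guard in $q(\gamma)$. For conditions $q'\le q$, write $q'\le_Nq$ if every atom of $q'\setminus q$ is guarded by $q$. A condition $q$ \textbf{reaches} a set $D$ if some $q'\le_Nq$ includes a member of $D$.
\end{de}

The relation $\le_N$ is transitive. Suppose $q(\gamma)$ has a guard $\beta$. By Observation \ref{obs:Z}, all later walls of $q(\gamma)$ are guards. Also, for each date $\rho\ge\beta$ in $q(\gamma)$, the set $B(\gamma,\rho)\subseteq q$ consists of guards.

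\begin{lem}[Lifting]\label{lem:lift}
Let $\delta\le\lambda$, let $N$ be as above, and let $N\cap\omega_1\le\rho_0<\omega_1$. Let $p\in\PP_\delta$ have dates at most $\rho_0$, and let $D\in W_{\rho_0+1}$. If every $q\le p$ in $\PP_\delta$ with dates at most $\rho_0$ reaches $D$, then every $q\le p$ in $\PP_\delta$ reaches $D$.
\end{lem}

The proof is by induction on $\delta$. We first derive the consequences of the induction hypothesis that it needs.

\begin{lem}\label{lem:generic}
Assume Lemma \ref{lem:lift} for $\delta$.
\begin{enumerate}
\item If $a\subseteq\delta$ is closed and $N$ is suitable for $a$, then $[a\cap N,N\cap\omega_1]$ is an $(N[c],\PP_a)$-generic condition.
\item If $\delta<\lambda$, then $K_\delta$ is forced to be rich.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\alpha=N\cap\omega_1$ and $p=[a\cap N,\alpha]$. Suppose $D\in W_\alpha$, and every $w\in\PP_a^N$ has an extension $w'\in\PP_a^N$ that includes a member of $D$. Then every $q\le p$ reaches $D$. Indeed, by Lemma \ref{lem:lift} we may assume that the dates of $q$ are at most $\alpha$. Take $w'$ for $w=(q\rest(a\cap N))|\alpha$. Then $q\cup w'$ is a condition, by Observation \ref{obs:wall} and Lemma \ref{lem:glue}(2), and $q\cup w'\le_Nq$. Note also that a $\le_N$-extension uses no new coordinates.

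For (1), apply this to the trace on $N$ of a dense open set in $N[c]$, using Lemma \ref{lem:box} and Observation \ref{obs:cohen}.

For (2), we can add $B(\delta,\rho)$ to any condition dated before $\rho\in C_\delta$. So $K_\delta$ is unbounded in $\omega_1$. Let $\alpha\in C_\delta$, and let $X\in V$ be an unbounded subset of $\alpha$ with $X\subseteq C_\delta$. Apply the first paragraph to $a(\delta)$, $N^\delta_\alpha$ and $D=\{B(\delta,\rho):\rho\in X\}$. It shows that $B(\delta,\alpha)$ forces $K_\delta$ to meet $X$. Richness follows by taking for $X$ the final segments of $C_\delta\cap\alpha$ when $\alpha\in C'_\delta$, and those of $(C'_\delta\setminus C''_\delta)\cap\alpha$ when $\alpha\in C''_\delta$.
\end{proof}

\begin{lem}\label{lem:cert}
Assume Lemma \ref{lem:lift} for $\gamma<\lambda$.
\begin{enumerate}
\item If $q\in\PP_{a(\gamma)}$ forces $y\in\dot\QQ_\gamma$, then $r\cup(\{\gamma\}\times y)$ is a condition for some $r\le q$ in $\PP_{a(\gamma)}$. Hence $\PP_{\gamma+1}$ embeds densely into $\PP_\gamma*\dot\QQ_\gamma$.
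\item Let $\beta<\rho\in C_\gamma$, and let $w$ be a condition dated before $\rho$. Let $\psi(y,z)$ say that $y\in\dot\QQ_\gamma$ extends $w(\gamma)$ by atoms dated before $\beta$, that $z$ is a finite tuple of links of $y$, and that $(y,z)$ has some given property defined from $\dot S_\gamma$ and parameters in $N^\gamma_\rho$. Suppose
\[
(w\rest a(\gamma,\rho))\cup B(\gamma,\rho)\Vdash\exists y,z\ \psi(y,z).
\]
Then there are $y,z$ and $r\in\PP_{a(\gamma)}\cap N^\gamma_\rho$ such that $r\Vdash\psi(y,z)$ and $w\cup r\cup(\{\gamma\}\times y)$ is a condition.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Treat the dates $\rho$ of $y$ in turn. Extend $q$ to include $B(\gamma,\rho)$, which is generic for $N^\gamma_\rho[c]$ by Lemma \ref{lem:generic}. The correctness of $y|(\rho+1)$ is a $\rho$-statement. So we can extend further to include a condition from $N^\gamma_\rho$ deciding it, necessarily positively. This is the required certificate.

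(2) The dates of all relevant $y$ have a common bound less than $\rho$. The chain of models at $\gamma$ up to this bound belongs to $N^\gamma_\rho$. Hence $N^\gamma_\rho[c]$ contains the set of $r\in\PP_{a(\gamma)}$ satisfying one of two alternatives: either $r$ forces that there are no $y,z$ with $\psi(y,z)$, or there are $y,z$ such that $r\Vdash\psi(y,z)$ and $r\cup(\{\gamma\}\times y)$ is a condition. This set is open, and it is dense by (1).

By Lemma \ref{lem:box}, it has a member $r\in N^\gamma_\rho$ for which $r\cup(w\rest a(\gamma,\rho))$ is a condition. We can add $B(\gamma,\rho)$ to that condition, so $r$ satisfies the second alternative. Lemma \ref{lem:glue}(2) finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lift}]
By induction on $\delta$, Lemmas \ref{lem:generic} and \ref{lem:cert} apply at all $\gamma<\delta$. We now argue by induction on the last date $\rho$ of $q$, and may assume $\rho>\rho_0$.

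Let $\Gamma$ be the finite set of coordinates at which $q$ has both a guard and a link of date $\rho$. For $\gamma\in\Gamma$, let $\beta_\gamma$ be the last wall of $q(\gamma)$. It is a guard, and $B(\gamma,\rho)$ consists of guards. By Observation \ref{obs:wall}, $\beta_\gamma<\rho$ and $a(\gamma,\rho)\cap\Gamma=\emptyset$.

Consider a link $(s,t,\rho)\in q(\gamma)$ with $\gamma\in\Gamma$, and let $t'$ be the exit node of $t$ from $\beta_\gamma$. There are three possibilities.
\begin{itemize}
\item The height of $t'$ is a limit and $\rk(t')<\rho$. Then $q(\gamma)|\rho$ links the exit pair.
\item The height of $t'$ is $\xi+1$. We then call a link from $s\rest\xi$ to $t\rest\xi$ a \textbf{predecessor link} for $(s,t,\rho)$.
\item The node $t'=t$ is a cap of rank $\rho$. We then call $(s,t,\rho)$ \textbf{critical}.
\end{itemize}
List the critical links as $(s_i,t_i,\rho)\in q(\gamma_i)$, $i<n$. The caps $t_i$ are distinct. Within one coordinate this follows from (C1). Different coordinates use different colours, because $\Gamma\subseteq Z_\rho^N$.

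Call a condition $w\le q|\rho$ \textbf{admissible} if it is dated before $\rho$ and every atom of $w\setminus q$ is guarded by $q$. Admissibility is preserved by $\le_N$-extensions, and by applications of Lemma \ref{lem:cert}(2) with $\gamma\in\Gamma$ and $\beta=\beta_\gamma$. If $w$ is admissible and $\gamma\in\Gamma$, then $(w\rest a(\gamma,\rho))\cup B(\gamma,\rho)$ forces both $q(\gamma)$ and $w(\gamma)$ into $\dot\QQ_\gamma$.

Let $E$ be the set of $(t_i^*)_{i<n}\in\prod_{i<n}T(t_i)$ for which there is an admissible $w$ with the following properties. It includes a member of $D$, and for each $\gamma\in\Gamma$ it includes some $r_\gamma\in N^\gamma_\rho$, with coordinates in $a(\gamma)$, which forces that
\begin{enumerate}
\item[(a)] $w(\gamma)$ has a predecessor link for each link of the second kind at $\gamma$;
\item[(b)] whenever $\gamma_i=\gamma$, the set $w(\gamma)$ links a node screening $s_i$ to $t_i^*$.
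\end{enumerate}
These are $\rho$-statements. Since $q\in V$ and $D\in W_\rho$, Lemma \ref{lem:local} gives $E\in W_\rho$.

\begin{claim}
Given $\sigma_i\lhd t_i$ for $i<n$, there is $(t_i^*)_{i<n}\in E$ with $\sigma_i\unlhd t_i^*$ for all $i$.
\end{claim}

\begin{proof}
Start from $q|\rho$. For each $\gamma\in\Gamma$ in turn, use Lemma \ref{lem:cert}(2) to secure (a), and to link $s_i\rest\hgt(\sigma_i)$ to $\sigma_i$ whenever $\gamma_i=\gamma$. The hypothesis of that lemma holds by Lemma \ref{lem:restr}: add these links to $q(\gamma)$ and then discard the atoms of date $\rho$.

The resulting admissible condition extends $p$ and is dated before $\rho$. By induction, it has a $\le_N$-extension that includes a member of $D$.

Finally, apply Lemmas \ref{lem:screen} and \ref{lem:cert}(2) at each $\gamma\in\Gamma$ to secure (b) for some nodes $t_i^*$. The node screening $s_i$ is forced to be at or above $s_i\rest\hgt(\sigma_i)$, so $\sigma_i\unlhd t_i^*$ by (C1). Also $t_i^*\in T(t_i)$, by (C1) and by (C3) for the fence $(\wid(s_i),\wid(t_i))$ of $q(\gamma_i)|\rho$.
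\end{proof}

By the claim and (T3), some $(t_i^*)_{i<n}\in E$ satisfies $t_i^*\lhd t_i$ for all $i$. Let $w$ and $r_\gamma$, $\gamma\in\Gamma$, witness this. We check that $w\cup q$ is a condition.

Since $(w\cup q)|\rho=w$, we need only find certificates at pairs $(\gamma,\rho)$. If $w(\gamma)\subseteq q(\gamma)$, the certificate of $q$ works. Otherwise, take the union of that certificate, the last certificate of $w$ at $\gamma$, and $r_\gamma$ if $\gamma\in\Gamma$. This union belongs to $N^\gamma_\rho$. It forces the hypotheses of Lemma \ref{lem:amal} for $x=q(\gamma)$, $y=w(\gamma)$ and the last wall of $q(\gamma)$. For $\gamma\in\Gamma$, the three kinds of links give (i), (ii) and (iii) respectively. For $\gamma\notin\Gamma$, the set $x\setminus y$ has no links.

Thus $w\cup q\le_Nq$, and $q$ reaches $D$.
\end{proof}

\begin{cor}\label{cor:main}
The poset $\PP_\lambda$ has the $\aleph_2$-cc and preserves cofinalities. It forces that $2^{\aleph_0}=2^{\aleph_1}=\lambda$, and that every $\dot S_\gamma$ strongly embeds into $T$.
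\end{cor}

\begin{proof}
The model $W$ satisfies $\CH$ and $\lambda^{\aleph_1}=\lambda$. Conditions are countable, and there are $\aleph_1$ possibilities at each coordinate. By the $\Delta$-system lemma, among any $\aleph_2$ conditions there are two that agree wherever both are nonempty. They are compatible by Lemma \ref{lem:glue}(2). Lemmas \ref{lem:glue}(4) and \ref{lem:generic}(1) show that $\omega_1$ is preserved. Hence so are all cofinalities. Counting names gives $2^{\aleph_1}\le\lambda$.

By Lemmas \ref{lem:cert}(1) and \ref{lem:dens}, the generic links at $\gamma$ define a total map $f_\gamma:S_\gamma\to T$, and it preserves $\Delta$.

The tree $S_\gamma$ has a countably infinite antichain $A$ in the extension by $\PP_\gamma$, since $\omega_1\to(\omega_1,\omega)^2$. For any $x\in\QQ_\gamma$, only finitely many members of $A$ lie at or below starts of links of $x$. By the last clause of Lemma \ref{lem:dens}, $f_\gamma\rest A$ is not in the extension by $\PP_\gamma$. Thus every coordinate adds a real, and $2^{\aleph_0}\ge\lambda$.
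\end{proof}

\section{Keeping $T$ Aronszajn}

The preservation of $\omega_1$ did not use the absence of uncountable branches in the trees $S_\gamma$. We now use it to show that $T$ acquires none.

\subsection{Genericity in intermediate extensions}

A cap available to coordinate $\delta$ retains the following amount of genericity after forcing with $\PP_\delta$.

\begin{lem}\label{lem:TG}
Let $\delta<\lambda$, let $N$ be suitable for $\delta+1$, and let $\alpha=N\cap\omega_1$. Let $G\subseteq\PP_\delta$ be generic over $W$ with $[\delta\cap N,\alpha]\in G$, and put $M=N[c][G]$. Let $\alpha<\rho\in K_\delta$, and let $s_0,\dots,s_k<\rho$ be nodes of $S_\delta$. Let $t_0,\dots,t_k$ be distinct caps of rank at most $\rho$, where $t_k$ has rank $\rho$ and colour $g_\rho(\delta)$.

For $F\in M$ with $F\subseteq(\omega_1\times T)^{k+1}$, let $E$ be the set of $\sigma\in T(t_k)$ for which there is
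\[
(s'_0,t'_0,\dots,s'_{k-1},t'_{k-1},s'_k,\sigma)\in F\cap M
\]
with $s_i'\lhd s_i$ for $i\le k$ and $t'_i\lhd t_i$ for $i<k$. Then either $E$ meets $b_{t_k}$, or some node of $b_{t_k}$ has no extension in $E$.
\end{lem}

\begin{proof}
Let $\dot F\in N[c]$ name $F$, and put $p=[\delta\cap N,\alpha]\cup B(\delta,\rho)\in G$. Let $W'$ be the extension of $W_\rho$ by the branches below all caps of rank $\rho$ other than $t_k$. By (T3), $b_{t_k}$ is generic over $W'$.

Say that a condition \textbf{witnesses} $\sigma\in T(t_k)$ if it includes conditions $r\in\PP_\delta\cap N$ and $r'\in\PP_{a(\delta)}\cap N^\delta_\rho$ with the following property. For some tuple $(s'_0,t'_0,\dots,s'_k,\sigma)\in N$ with $t_i'\lhd t_i$ for $i<k$, the condition $r$ forces the tuple into $\dot F$, and $r'$ forces $s_i'\lhd s_i$ for $i\le k$. The set of such triples $(r,r',\sigma)$ belongs to $W'$, by Observation \ref{obs:cohen}. By Lemma \ref{lem:generic}(1), $M\cap V=N$, and $E$ is the set of nodes witnessed by members of $G$.

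For $q\le p$ in $\PP_\delta$ with dates at most $\rho$, let $E_q$ be the set of nodes witnessed by some $q'\le_Nq$. We claim that $E_q\in W'$. To decide whether a precondition obtained from $q$ by adding guarded atoms is a condition, we need only inspect the coordinates $\gamma$ at which $q$ has a guard. These lie in $Z_\rho^N\cap\delta$. Since $\delta\in Z^N_\rho$, they satisfy $g_\rho(\gamma)\ne g_\rho(\delta)$. By Lemma \ref{lem:local}(2), the inspection does not involve $b_{t_k}$, which proves the claim.

Let $D$ be the set of such $q$ for which either $q$ witnesses a node of $b_{t_k}$, or some $\sigma_0\lhd t_k$ has no extension in $E_q$. Then $D\in W_{\rho+1}$. By the genericity of $b_{t_k}$, every $q\le p$ with dates at most $\rho$ reaches $D$. By Lemma \ref{lem:lift}, there is $q\in D\cap G$. If $q$ witnesses a node of $b_{t_k}$, we are done. Otherwise it suffices to show that $E\subseteq E_q$.

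Let $q'\le q$ witness $\sigma$. Let $q''$ consist of $q$ and the atoms of $q'$ guarded by $q$. It includes the witnessing conditions $r$ and $r'$, since their atoms are guarded by $p$. It remains to see that $q''$ is a condition.

Consider a coordinate $\gamma$ at which $q$ has a guard, and let $\beta$ be the last one. Then $q''(\gamma)=q(\gamma)\cup(q'(\gamma)|\beta)$. Let $\nu$ be a date in this set. Since $B(\gamma,\max\{\nu,\beta\})\subseteq q$ consists of guards, $q''$ includes $B(\gamma,\nu)$ and the certificate of $q'$ at $(\gamma,\nu)$. If $\nu<\beta$, this is a certificate of $q''$. If $\nu\ge\beta$, its union with the certificate of $q$ is one, by Lemma \ref{lem:restr}(2). Hence $q''\le_Nq$ and $\sigma\in E_q$.
\end{proof}

\subsection{No new branches}

The absence of uncountable branches in $S_\delta$ enters through the following elementary fact.

\begin{lem}\label{lem:split}
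Let $M\prec H_\theta$ be countable, and let $R\in M$ be a normal tree without uncountable branches. Let $s\in R\setminus M$ have limit height, with $b_s\subseteq M$. If $A\in M$ is a subset of $R$ that includes a final segment of $b_s$, then above every node of $b_s$ there are two incomparable members of $A\cap M$.
\end{lem}

\begin{proof}
Otherwise, by elementarity, the part of $A$ above some node of $b_s$ is a chain. Its downward closure is a countable branch belonging to $M$, and $b_s$ is an initial segment of it. Then $b_s\in M$, and $s\in M$ by normality.
\end{proof}

\begin{lem}\label{lem:succ}
Let $\delta<\lambda$. If $\PP_\delta$ adds no uncountable branch to $T$, then neither does $\PP_{\delta+1}$.
\end{lem}

\begin{proof}
Suppose $p\in\PP_{\delta+1}$ forces that $\dot b$ is an uncountable branch. Take $N$ suitable for $\delta+1$ with $p,\dot b\in N[c]$, and let $\alpha=N\cap\omega_1$. Extend $p\cup[(\delta+1)\cap N,\alpha]$ to a condition $q$ forcing $z\in\dot b$ for some node $z$ of height $\alpha$. Since $q$ is generic for $N[c]$, we have $b_z\subseteq N$.

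Let $G\subseteq\PP_\delta$ be generic with $q\rest\delta\in G$, and work in $W[G]$. Put $M=N[c][G]$, $S=S_\delta$, $\QQ=\QQ_\delta$ and $x=q(\delta)$. Regard $\dot b$ as a $\QQ$-name in $M$. The members of $\QQ\cap M$ are exactly those dated before $\alpha$. We will extend $x$ so as to force a node incomparable with $z$ into $\dot b$.

Consider the exit pairs from $\alpha$ of the links of $x$. By Lemma \ref{lem:restr}(3), we may assume that $x|\alpha$ links the immediate predecessors of each pair of successor height. List the pairs of limit height as $(s_i,t_i)$, $i<n$, so that the ranks $\rho_i=\rk(t_i)$ weakly increase. The links $\ell_i=(s_i,t_i,\rho_i)$ belong to $x$. Since $s_i<\rho_i\le\rho_k$ for $i\le k$, Lemma \ref{lem:TG} applies to $s_0,t_0,\dots,s_k,t_k$ for every $k<n$.

For $\beta<\alpha$ put $\beta^\circ=\beta$, and put $\alpha^\circ=\omega_1$. Thus $\beta^\circ\in M$ and $\beta^\circ\cap M=\beta$ for all $\beta\le\alpha$.

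\begin{claim}\label{cl:approx}
Let $Y\in M$ be an open subset of $\QQ$. Suppose that, for every choice of $\xi_i<\hgt(s_i)$, some $y\in Y$ includes $x|\alpha$ and links $s_i\rest\xi_i$ to $t_i\rest\xi_i$ for all $i<n$. Then $x$ is compatible with a member of $Y$.
\end{claim}

\begin{proof}
We prove the following by induction on $k\le n$.
\begin{quote}
$(*_k)$ For all $\xi_i<\hgt(s_i)$, $k\le i<n$, some $y\in Y\cap M$ includes $x|\alpha$, links $s_i\rest\xi_i$ to $t_i\rest\xi_i$ for $i\ge k$, and links a node screening $s_i$ to a node of $b_{t_i}$ for $i<k$.
\end{quote}
Statement $(*_0)$ holds by elementarity. If $y$ is given by $(*_n)$, then $x\cup y\in\QQ$ by Lemma \ref{lem:amal}, as required.

Assume $(*_k)$, and fix $\xi_i$ for $i>k$. Let $F$ be the set of tuples $(s'_0,t'_0,\dots,s'_k,t'_k)$ for which some $y\in Y$ has the following properties:
\begin{itemize}
\item $y$ includes $x|\alpha$ and links $s_i\rest\xi_i$ to $t_i\rest\xi_i$ for $i>k$;
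\item for $i\le k$, it links $s_i'$ to $t_i'$, has no link starting strictly above $s_i'$, and has no fence with base in $(s'_i,\wid(s_i)^\circ)$.
\end{itemize}
Then $F\in M$. Let $E$ be the associated set from Lemma \ref{lem:TG}. If $E$ meets $b_{t_k}$, a witness $y$ chosen in $M$ gives $(*_{k+1})$. So it suffices to extend an arbitrary $\sigma\lhd t_k$ to a member of $E$.

Take $y$ from $(*_k)$ with $\xi_k=\hgt(\sigma)$. The set $x_k=(x|(\alpha+1))\cup\{\ell_i:i<k\}$ is correct, since it is a subset of $x$ containing the atoms that (C4) requires of it. By Lemma \ref{lem:amal}, $x_k\cup y\in\QQ$. By Lemma \ref{lem:screen}, extend it to $y'$ in which each $s_i$, $i\le k$, is screened by some $s'_i$, linked to $t'_i$.

Then $y'|\alpha$ witnesses that $(s'_0,t'_0,\dots,s'_k,t'_k)\in F\cap M$. By (C1), $t'_i\lhd t_i$ for $i<k$, and $\sigma\unlhd t'_k$. The fence $(\wid(s_k),\wid(t_k))$ is in $x_k$, so $t_k'\in T(t_k)$. Hence $t'_k\in E$.
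\end{proof}

For each $i<n$, choose $\zeta_i<\hgt(s_i)$ satisfying two requirements. First, $\zeta_i>\Delta(s_i,s)$ whenever a link of $x$ starts at a node $s$ that is not at or above $s_i$. Second, $s_i\rest\zeta_i$ exceeds every base in $x$ that is less than $\wid(s_i)$. The following sets belong to $M$:
\begin{align*}
X_i&=\{s\in S:s_i\rest\zeta_i\unlhd s,\ s<\wid(s_i)^\circ,\ \hgt(s)<\hgt(s_i)^\circ\},\\
U_i&=\{t\in T:t_i\rest\zeta_i\unlhd t,\ \rk(t)<\wid(t_i)^\circ,\ \hgt(t)<\hgt(t_i)^\circ\}.
\end{align*}
Note that $U_i\cap M$ is the part of $T(t_i)$ at or above $t_i\rest\zeta_i$.

A \textbf{$k$-pattern} is a tuple $(s'_i,t'_i)_{i<k}\in\prod_{i<k}(X_i\times U_i)$. It is \textbf{true} if $s_i'\lhd s_i$ and $t_i'\lhd t_i$ for all $i<k$. Patterns are ordered coordinatewise. An $n$-pattern \textbf{yields} $z'\in T$ if $\hgt(s'_i)=\hgt(t_i')$ for all $i$, and every $y\in\QQ$ that includes $x|\alpha$ and links each $s'_i$ to $t'_i$ forces $z'\in\dot b$. This relation belongs to $M$.

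For $z'\lhd z$, no condition forcing $z'\notin\dot b$ is compatible with $x$. So the hypothesis of Claim \ref{cl:approx} fails for the set of these conditions. Together with Lemma \ref{lem:restr}(3), this gives:
\begin{equation}\label{eq:yield}
\text{every $z'\lhd z$ is yielded by arbitrarily high true $n$-patterns.}
\end{equation}

\begin{claim}\label{cl:pattern}
Some $n$-pattern $(s'_i,t'_i)_{i<n}\in M$ yields a node incomparable with $z$ and has the following property. For every $i<n$, the node $s_i'$ is incomparable with $s_i$, the node $t_i'$ is incomparable with $t_i$, and $\Delta(s_i',s_i)=\Delta(t_i',t_i)$.
\end{claim}

\begin{proof}
By downward recursion on $k\le n$, we define a set $\mathcal G_k\in M$ of $k$-patterns that contains all the true ones.

Let $\pi\in\mathcal G_n$ if there are two incomparable nodes of $T$, each yielded by some pattern at or above $\pi$. True patterns belong to $\mathcal G_n$, by \eqref{eq:yield} and Lemma \ref{lem:split} for $T$ and $z$. This uses that $T$ has no uncountable branch in $W[G]$.

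Given $\mathcal G_{k+1}$, apply Lemma \ref{lem:TG} to the set $F$ of $(k+1)$-patterns outside $\mathcal G_{k+1}$. The associated set $E$ misses $b_{t_k}$. So some $v_k\in b_{t_k}\cap U_k$ has no extension in $E$. For a $k$-pattern $\pi$, put
\[
A(\pi)=\{s\in X_k:\pi^\frown(s,t)\in\mathcal G_{k+1}\text{ for all $t\in U_k$ with $v_k\unlhd t$}\}.
\]
Let $\pi\in\mathcal G_k$ if $A(\pi)$ has two incomparable members above $s_k\rest\hgt(v_k)$. The parameters of this definition are in $M$. If $\pi$ is true, then $b_{s_k}\cap X_k\subseteq A(\pi)$: the choice of $v_k$ excludes a counterexample $t$ in $M$, and elementarity excludes all others. Hence $\pi\in\mathcal G_k$, by Lemma \ref{lem:split} for $S$ and $s_k$.

Now we go upward, starting from the empty pattern, which is in $\mathcal G_0$. Let $\pi\in\mathcal G_k\cap M$, where $k<n$. There are two incomparable members of $A(\pi)\cap M$ above $s_k\rest\hgt(v_k)$. At least one of them, say $s$, is incomparable with $s_k$. Put $\xi=\Delta(s,s_k)\ge\hgt(v_k)$. By (T2), there is an immediate successor $t$ of $t_k\rest\xi$ in $T(t_k)\setminus b_{t_k}$. Then $\Delta(t,t_k)=\xi$ and $\pi^\frown(s,t)\in\mathcal G_{k+1}\cap M$.

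We arrive at $\pi\in\mathcal G_n\cap M$. By elementarity, two incomparable nodes of $T\cap M$ are yielded by patterns in $M$ at or above $\pi$. One of these nodes is incomparable with $z$. The pattern yielding it is as required, since raising the entries of $\pi$ does not change their meets with the nodes $s_i$ and $t_i$.
\end{proof}

Take the pattern from Claim \ref{cl:pattern}. We have $s'_i<\wid(s_i)\le\wid(t_i)$ and $\rk(t'_i)<\wid(t_i)$. Also $K_\delta$ is unbounded in $\wid(t_i)$, which is the date of a fence of $x$. For each $i$, add to $x$ a link from $s'_i$ to $t'_i$, with a date in $K_\delta\cap\wid(t_i)$ greater than $s'_i$ and $\rk(t_i')$.

The resulting set is correct. Clause (C1) follows from the claim and the choice of the $\zeta_i$. For (C3), let $(\mu,\nu)\in x$. If $\mu<\wid(s_i)$, then $\mu\le s_i\rest\zeta_i$, and the requirement is inherited from $\ell_i$. Otherwise $\nu\ge\wid(t_i)>\rk(t_i')$, by (C2). For (C4), a wall less than $\wid(t_i)$ is less than $\wid(s_i)$ by (C2), and hence at most $s_i\rest\zeta_i$. So the new link has the same exit pair from it as $\ell_i$.

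This extension of $x$ forces two incomparable nodes into $\dot b$, a contradiction.
\end{proof}

\begin{lem}\label{lem:nobranch}
For every $\delta\le\lambda$, the poset $\PP_\delta$ adds no uncountable branch to $T$.
\end{lem}

\begin{proof}
We argue by induction. By Proposition \ref{prop:tree} and Lemma \ref{lem:succ}, we may assume that $\delta$ is a limit. Suppose $p$ forces that $\dot b$ is an uncountable branch. Take $N$ suitable for $\delta$ with $p,\dot b\in N[c]$, and let $\alpha=N\cap\omega_1$. Let $q\le p\cup[\delta\cap N,\alpha]$ force $z\in\dot b$, where $\hgt(z)=\alpha$. Choose $\varepsilon\in N\cap\delta$ with $\supp(q)\cap N\subseteq\varepsilon$.

Let $G\subseteq\PP_\varepsilon$ be generic with $q\rest\varepsilon\in G$. Put $M=N[c][G]$, so that $M\cap V=N$, and let $\PP_\delta/G=\{r\in\PP_\delta:r\rest\varepsilon\in G\}$. Since $T$ has no uncountable branch in $W[G]$, there are $q_0,q_1\le q$ in $\PP_\delta/G$ forcing incomparable nodes into $\dot b$. Put
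\[
J=\big((\supp(q_0)\cup\supp(q_1))\cap N\big)\setminus\varepsilon.
\]
The finite set $(q\rest J)|\alpha$ belongs to $N$. Consider the pairs $r_0,r_1\in\PP_\delta/G$ that both include it and that force incomparable nodes $z_0,z_1$ into $\dot b$. Apply Lemma \ref{lem:avoid} to the family of the sets $(\supp(r_0)\cup\supp(r_1))\setminus(\varepsilon\cup J)$ arising from such pairs. We obtain $r_0,r_1,z_0,z_1\in N$ for which $q$ has no wall less than $\alpha$ at any coordinate in this set.

Each $r_j$ is compatible with $q$. To see this, take $w\in G$ extending $q\rest\varepsilon$ and $r_j\rest\varepsilon$, and apply Lemma \ref{lem:glue}(2) to $w\cup q$ and $w\cup r_j$. Only the coordinates $\gamma\in N\setminus\varepsilon$ need attention, and there $q(\gamma)$ consists of walls. If $\gamma\notin\supp(r_j)$, so does $r_j(\gamma)$. If $\gamma\in\supp(r_j)$, then $q(\gamma)|\alpha\subseteq r_j(\gamma)$, and the other walls of $q(\gamma)$ are later than all dates of $r_j$.

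It follows that $z_0$ and $z_1$ are both comparable with $z$. Their heights are less than $\alpha$, so both lie in $b_z$. This contradicts their incomparability.
\end{proof}

\section{Conclusion}

We can now prove the Main Theorem.

\begin{thm}\label{thm:main}
Assume $\CH$, and let $\lambda$ be an infinite cardinal with $\lambda^{\aleph_1}=\lambda$. In some cofinality-preserving forcing extension, $2^{\aleph_0}=2^{\aleph_1}=\lambda$ and there is a universal wide Aronszajn tree.
\end{thm}

\begin{proof}
Pass to the model $V$ of Lemma \ref{lem:memory}, and force with $\CC*\dot\PP_\lambda$. By Corollary \ref{cor:main}, cofinalities are preserved and $2^{\aleph_0}=2^{\aleph_1}=\lambda$. By Lemma \ref{lem:nobranch}, $T$ is still a wide Aronszajn tree.

Let $S$ be a standard tree in the extension, and choose a name for it that every condition forces to be standard. The poset $\CC*\dot\PP_\lambda$ has the $\aleph_2$-cc, and the conditions of the form $(d,\check p)$ are dense in it. So we may take the name to be a code, say $\tau_\gamma$. Being a standard tree is downward absolute between models with the same $\omega_1$. Hence $\CC*\dot\PP_\gamma$ forces that $\tau_\gamma$ is standard, and $S=S_\gamma$. By Corollary \ref{cor:main}, $S$ strongly embeds into $T$. By Lemma \ref{lem:normal}, $T^-$ is universal.
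\end{proof}

\begin{cor}
If $\ZFC$ is consistent, then so is $\ZFC$ together with the existence of a universal wide Aronszajn tree. Moreover, under $\GCH$ the following are equivalent for an infinite cardinal $\lambda$:
\begin{enumerate}
\item some cofinality-preserving extension has a universal wide Aronszajn tree and satisfies $2^{\aleph_0}=\lambda$;
\item $\cf(\lambda)>\omega_1$.
\end{enumerate}
\end{cor}

\begin{proof}
Under $\GCH$, item (2) implies $\lambda^{\aleph_1}=\lambda$. Apply Theorem \ref{thm:main} and Proposition \ref{prop:cof}.
\end{proof}

The downward recursion in Claim \ref{cl:pattern} depends on a condition having only finitely many exit pairs. Our argument therefore leaves open whether the weakly compact cardinal can also be removed from the theorem of \cite{BKMV} on successors of regular uncountable cardinals.

\end{document}
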